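\documentclass[aps,prd,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Vaidya Solution in General Covariant Ho\v{r}ava-Lifshitz Gravity with an
Arbitrary Spherical Foliation: Existence and Nonexistence in the Infrared Limit}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study Vaidya's spacetime in the infrared limit of nonprojectable, general
covariant ($U(1)$ extended) Ho\v{r}ava-Lifshitz gravity with minimum coupling to
matter. Earlier work tested one foliation and concluded that the theory has no
Vaidya solution. We leave the spherical foliation, the gauge field and the
Newtonian prepotential free. For smooth pulses of radiation of finite energy, we
prove that Vaidya's spacetime is a solution if and only if $\lambda=1$ and
$\beta_0+4(1+\gamma_1)=0$. For these couplings we construct a foliation without
caustics on the whole region $r>0$, however strong the pulse. For all other
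values we exclude every foliation when the pulse ends at a finite time, and every
asymptotically inertial foliation when it does not.
\end{abstract}

\maketitle

\section{Introduction}

Ho\v{r}ava-Lifshitz theory (HLT) \cite{Horava} obtains power-counting
renormalizability by giving spacetime a preferred foliation. Ho\v{r}ava and
Melby-Thompson added a local $U(1)$ symmetry \cite{HMT}, and this general
covariant theory was later freed from the projectability condition \cite{ZSWW}.
Lin et al. (2014) \cite{Lin2014} completed its action and proposed a universal
coupling to matter. Its degrees of freedom were counted in \cite{MNSW}.

Vaidya's spacetime \cite{Vaidya} describes a radiating star, or a black hole
absorbing radiation, in General Relativity Theory (GRT). It is therefore a basic
test of the infrared limit of HLT in a strong, time-dependent field. Goldoni et
al. (2014) \cite{Goldoni2014} found no Vaidya solution in the theory of
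\cite{ZSWW}. Goldoni et al. (2015) \cite{Goldoni2015} reached the same conclusion
with the minimum coupling of \cite{Lin2014}, taking $\lambda=1$ and
$\beta_0=-2(1+\gamma_1)$ with $\gamma_1$ arbitrary. On the strength of these
results, a later paper \cite{Goldoni2016} looked instead for separable,
projectable null dust solutions, and found only flat spacetime.

Both \cite{Goldoni2014} and \cite{Goldoni2015} identify the preferred time with
one particular function, $t=v/2-r$. In HLT, however, different foliations of one
metric are different physical configurations \cite{Mukohyama}, and a metric can be
a solution in some foliations and not in others. For instance, the Schwarzschild
metric solves the projectable $U(1)$ theory in the Painlev\'e-Gullstrand slicing
\cite{GLSW}, and maximally sliced solutions of GRT solve a class of theories
without the $U(1)$ symmetry \cite{FHB}. The foliation must therefore be treated as
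an unknown.

In the present work we do this, for arbitrary $\lambda$, $\beta_0$ and $\gamma_1$.
Within the family of \cite{Goldoni2015} the answer is as follows. For
$\gamma_1=-1$, Vaidya's spacetime is an exact solution on all of $r>0$, so the
negative conclusion was due to the choice of time. For $\gamma_1\neq-1$, the
negative conclusion extends to arbitrary spherical foliations, under either of two
hypotheses stated below.

In Section II we write the theory as GRT plus a correction. In Section III we
describe Vaidya's spacetime in an arbitrary spherical foliation. In Section IV we
reduce the infrared field equations. In Section V we state and prove the results,
and in Section VI we discuss them. Appendix A contains the estimates at large
radius needed for the existence proof.

\section{Nonprojectable General Covariant Ho\v{r}ava-Lifshitz Gravity with
Minimum Coupling}

The fields are the lapse $N$, the shift $N^i$, the spatial metric $g_{ij}$, the
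gauge field $A$ and the Newtonian prepotential $\varphi$. The action and the metric
seen by matter are invariant under \cite{Lin2014}
\begin{equation}
\delta\varphi=-\eta,\qquad \delta N_i=N\nabla_i\eta,\qquad
\delta A=\partial_t\eta-N^i\nabla_i\eta .
\end{equation}
Thus $\varphi=0$ is a choice of gauge, and the equation of $\varphi$ follows from
those of $A$ and $N_i$. In this gauge the infrared action, without cosmological
terms, is
\begin{equation}
S=\frac1{16\pi G}\int dt\,d^3x\,N\sqrt g\,\Big[K_{ij}K^{ij}-\lambda K^2-\gamma_1R
+\beta_0a_ia^i-\frac AN\,{\cal C}\Big]+S_m ,
\label{action}
\end{equation}
where $R$ is the scalar curvature of $g_{ij}$ and
\begin{equation}
K_{ij}=\frac{-\partial_tg_{ij}+\nabla_iN_j+\nabla_jN_i}{2N},\qquad
a_i=\nabla_i\ln N,\qquad {\cal C}=R-\sigma_1a_ia^i-\sigma_2\nabla_ia^i .
\end{equation}
With the minimum coupling, matter sees the ADM metric ${}^{(4)}g_{\mu\nu}$ built
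from $(N,N^i,g_{ij})$, and $S_m$ does not contain $A$. As in \cite{Goldoni2015} we
take
\begin{equation}
\sigma_1=0,\qquad \sigma_2=4,
\end{equation}
but we leave $\lambda$, $\beta_0$ and $\gamma_1$ free. Define
\begin{equation}
\alpha=\beta_0+4(1+\gamma_1),\qquad \chi=-\frac AN-(1+\gamma_1),\qquad
\psi=\alpha+2\chi .
\end{equation}
The family of \cite{Goldoni2015} has $\lambda=1$ and $\alpha=2(1+\gamma_1)$.

Since $N\nabla_ia^i=\Delta N-Na_ia^i$, the bracket in (\ref{action}) equals, up to
a boundary term, the Lagrangian of GRT plus
\begin{equation}
{\cal L}_X=(1-\lambda)K^2+\alpha\,a_ia^i+\chi\,{\cal C}.
\end{equation}
Write the metric variation of $\int N\sqrt g\,{\cal L}_X$, at fixed $\chi$, as
$\int N\sqrt g\,\Theta^{\mu\nu}\delta\,{}^{(4)}g_{\mu\nu}$. The complete
gravitational field equations are then
\begin{equation}
{\cal C}=0,\qquad G_{\mu\nu}=8\pi G\,T_{\mu\nu}+\Theta_{\mu\nu}.
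\label{field}
\end{equation}
The first of these is the $A$-constraint. When it holds, and
$\lambda-1=\alpha=\chi=0$, the tensor $\Theta_{\mu\nu}$ vanishes identically.

For the other couplings we need only three projections of $\Theta_{\mu\nu}$. Let
$n$ be the future unit normal to the leaves. For variations $\delta N$,
$\delta N^i$ and $\delta g_{ij}=2\omega g_{ij}$ we have
\begin{align}
N\Theta^{\mu\nu}\delta\,{}^{(4)}g_{\mu\nu}&=-2\Theta_{nn}\delta N
-2\Theta_{ni}\delta N^i+2N\omega\,g^{ij}\Theta_{ij},\nonumber\\
\delta{\cal C}&=-4\Delta(\delta N/N)-2\omega{\cal C}-4\Delta\omega
-4a^i\nabla_i\omega .
\end{align}
Integrating by parts and using ${\cal C}=0$, we obtain
\begin{equation}
\Theta_{ni}=(1-\lambda)\nabla_iK
\label{mom}
\end{equation}
and, when $\lambda=1$,
\begin{equation}
N\Theta_{nn}=\Delta(N\psi)-\frac\alpha2Na_ia^i,\qquad
Ng^{ij}\Theta_{ij}=\frac\alpha2Na_ia^i-\nabla_i(N\nabla^i\psi).
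\label{ham}
\end{equation}

\section{Vaidya's Spacetime}

We work with the ingoing metric
\begin{equation}
ds^2=-f\,dv^2+2\,dv\,dr+r^2d\Omega^2,\qquad f=1-\frac{2m(v)}r .
\label{vaidya}
\end{equation}
The outgoing case follows by time reversal. A dot denotes $d/dv$, and smooth means
$C^\infty$. Throughout the paper $m$ is a smooth, nonconstant function on
$\mathbb R$ with
\begin{equation}
m\ge0,\qquad \dot m\ge0,\qquad
\int_{-\infty}^{\infty}\Big|\frac{d^jm}{dv^j}\Big|\,dv<\infty\quad(j\ge1).
\label{mass}
\end{equation}
This allows every smooth pulse of finite duration, as well as profiles such as
$1+\tanh v$. All derivatives of $m$ are bounded, and the final mass
$m_+=m(+\infty)$ is finite and positive.

The Einstein tensor, and the general conserved spherical ingoing null dust, are
\begin{equation}
G_{\mu\nu}=\frac{2\dot m}{r^2}\,\partial_\mu v\,\partial_\nu v,\qquad
8\pi G\,T_{\mu\nu}=\frac{2L(v)}{r^2}\,\partial_\mu v\,\partial_\nu v .
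\label{dust}
\end{equation}
In GRT $L=\dot m$, but we do not impose this relation.

A spherically symmetric spacelike foliation is described by one function
$p(v,r)>0$. Its unit normal $n$ and unit radial tangent $s$ are
\begin{equation}
n=\frac1p\,\partial_v+U\partial_r,\qquad s=\frac1p\,\partial_v+W\partial_r,\qquad
U=\frac{f-p^2}{2p},\qquad W=\frac{f+p^2}{2p}.
\label{frame}
\end{equation}
Here $U=n(r)$ and $W=s(r)$ are the variables of Misner and Sharp \cite{MS}. They
satisfy $W-U=p$ and $W^2-U^2=f$. The foliation of
\cite{Goldoni2014,Goldoni2015} is the special case $p=\sqrt{2m/r}$.

Put $a=s(\ln N)$, $h=U/r$ and $w=W/r$. The eigenvalues of $-K^i{}_j$ are $(k,h,h)$,
where $k$ is the radial rate of expansion. With zero shift the radial part of the
metric is $-N^2dt^2+e^{2\Phi}dx^2$ and $k=n(\Phi)$. Its curvature scalar is
$-\partial_r^2f=4m/r^3$. This gives
\begin{equation}
[n,s]=a\,n-k\,s,\qquad n(k)+k^2-s(a)-a^2=\frac{2m}{r^3}.
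\label{comm}
\end{equation}
Applying the commutator to $v$ and to $r$, we find
\begin{equation}
n(p)=\frac m{r^2}-ap,\qquad s(p)=\frac m{r^2}-kp .
\label{dp}
\end{equation}
With $\varepsilon=\dot m/(p^2r)$, equations (\ref{frame}) and (\ref{dp}) yield
\begin{align}
n(W)&=aU-\varepsilon, & s(W)&=kU+\frac m{r^2}-\varepsilon,\nonumber\\
n(U)&=aW-\frac m{r^2}-\varepsilon, & s(U)&=kW-\varepsilon .
\label{dUW}
\end{align}
Finally,
\begin{equation}
R=\frac{2(1-W^2)}{r^2}-\frac{4s(W)}r=\frac{4\varepsilon}r-4kh-2h^2,\qquad
D\equiv\nabla_ia^i=s(a)+2wa .
\label{R}
\end{equation}

\section{Infrared Limit}

We now insert this geometry in the infrared equations (\ref{field}). The
$A$-constraint $R=4D$ reads
\begin{equation}
D=\frac\varepsilon r-kh-\frac{h^2}2 .
\label{D}
\end{equation}
Since $K=-k-2h$, equations (\ref{comm}), (\ref{dUW}) and (\ref{D}) give
\begin{equation}
-n(K)=J-\frac\varepsilon r,\qquad J\equiv a^2-k^2-kh-\frac52h^2,\qquad
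s(h)=(k-h)w-\frac\varepsilon r .
\label{ray}
\end{equation}

The $A$-constraint also has a first-order form. Let
\begin{equation}
Q=r(1-W)-r^2a .
\label{Q}
\end{equation}
By (\ref{R}), $s(Q)=-\frac12(W-1)^2+\frac14r^2{\cal C}$. Eliminating $a$ from the
first equation of (\ref{dp}), we see that ${\cal C}=0$ implies
\begin{equation}
n(p)=\frac{(p-1)^2}{2r}+\frac{pQ}{r^2},\qquad s(Q)=-\frac12(W-1)^2 .
\label{system}
\end{equation}
Conversely, if $(p,Q)$ solves (\ref{system}), comparison with (\ref{dp}) gives back
(\ref{Q}), and then ${\cal C}=0$.

The remaining equations depend on $\lambda$. For $\lambda\neq1$, equations
(\ref{mom}) and (\ref{dust}) give
\begin{equation}
Z\equiv-s(K)=\frac{\nu(v)}{p^2r^2},\qquad \nu=\frac{2(\dot m-L)}{\lambda-1}.
\label{Z}
\end{equation}
Both derivatives of $K$ are now known. Applying the commutator (\ref{comm}) to $K$
and using (\ref{dp}), we obtain the integrability condition
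\begin{equation}
\frac{\dot\nu+\ddot m}{p^3r^2}+Z\Big(2a+k-2h-\frac{2m}{pr^2}\Big)
+\frac\varepsilon r\Big(2k+a-\frac{2m}{pr^2}-2w\Big)=s(J)+aJ .
\label{integr}
\end{equation}

For $\lambda=1$, equation (\ref{mom}) forces $L=\dot m$, so that
$\Theta_{\mu\nu}=0$. The sum of the two equations (\ref{ham}), and the second one
by itself, become
\begin{equation}
s\big(Nr^2a\,\psi\big)=0,\qquad s\big(Nr^2s(\psi)\big)=\frac\alpha2Nr^2a^2 .
\label{leaf}
\end{equation}
Thus $q\equiv Nr^2a\psi$ is constant along each leaf. We shall use twice the fact
that, on a connected piece of a leaf,
\begin{equation}
\alpha\neq0\ \text{ and }\ q=0\quad\Longrightarrow\quad a\equiv0 .
\label{qzero}
\end{equation}
Indeed, on an interval where $a\neq0$ we would have $\psi\equiv0$, contradicting
the second equation of (\ref{leaf}).

\section{Possible Solutions}

By a Vaidya solution we mean a smooth, spherically symmetric foliation and gauge
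field, together with a smooth function $L(v)$, for which (\ref{vaidya}) and
(\ref{dust}) satisfy (\ref{field}). We call the foliation asymptotically inertial
if
\begin{equation}
r\big(|k|+|h|+|a|\big)\to0\quad\text{as }r\to\infty,
\label{inertial}
\end{equation}
uniformly on bounded intervals of $v$. We shall prove the following statements for
every mass function obeying (\ref{mass}).

\medskip\noindent
{\bf (I) Existence.} {\it If $\lambda=1$ and $\alpha=0$, then for each constant
$M\ge m_+$ there is a Vaidya solution on the whole region $v\in\mathbb R$, $r>0$,
with $L=\dot m$ and $A=-(1+\gamma_1)N$. Every leaf extends from $r=0$ to
$r=\infty$. As $r\to\infty$, uniformly in $v$,
\begin{equation}
\frac{rU^2}2\to M,\qquad W=1+O(r^{-1}),\qquad a=O(r^{-2}),\qquad
k,h=O(r^{-3/2}).
\label{falloff}
\end{equation}
In particular, the foliation is asymptotically inertial.}

\medskip\noindent
{\bf (II) Nonexistence.} {\it Let a Vaidya solution be given on a region
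$v\in\mathbb R$, $r>r_b(v)$, where $r_b\ge0$ is continuous. Suppose that either
(a) $\dot m=L=0$ for all large $v$, or (b) the foliation is asymptotically
inertial. Then $\lambda=1$ and $\alpha=0$.}

\medskip
Hypothesis (a) puts no boundary condition on the foliation, and neither hypothesis
puts one on $A$.

\subsection{Case $\lambda=1$, $\alpha=0$}

Set $\chi=0$ and $L=\dot m$. By Section II only the $A$-constraint remains, so we
must solve (\ref{system}) globally. This is a quasilinear hyperbolic system, and
the main task is to show that its characteristics do not cross.

We look for $p=1+y$ with $y>0$, and put $\mu=ry^2/2$. From (\ref{frame}),
\begin{equation}
W-1=\frac{\mu-m}{pr}\le\frac y2,\qquad
-U=\frac1p\Big(y+\frac{\mu+m}r\Big)\ge\frac y2 .
\label{WU}
\end{equation}
Using $U+y=W-1$, we write (\ref{system}) in the domain $\mu>0$, $W>0$ as
\begin{align}
(\partial_r+c_1\partial_v)\mu&=-S_1, & c_1&=\frac1{pU}, &
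S_1&=\frac y{|U|}\Big[\frac y2(W-1)+\frac{pQ}r\Big],\nonumber\\
(\partial_r+c_2\partial_v)Q&=-S_2, & c_2&=\frac1{pW}, &
S_2&=\frac{(W-1)^2}{2W}.
\label{diag}
\end{align}
The characteristics of the first family are the normal curves, and those of the
second are the leaves. We evolve in the direction of decreasing $r$.

We use the classical theorem for diagonal quasilinear systems in two variables
\cite{local}. Data that are bounded with all their derivatives, and lie in a
compact subset of the domain of the coefficients, have a unique local solution of
the same class. This solution continues for as long as it stays in such a compact
subset and its first derivatives stay bounded.

Suppose that data of this class, given on a line $r=r_1$, satisfy
\begin{equation}
\mu\ge M,\qquad Q\ge0,\qquad k\ge0,
\label{signs}
\end{equation}
with $k$ computed from (\ref{dp}) and (\ref{diag}). We claim that the solution
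exists for all $0<r\le r_1$ and satisfies (\ref{signs}) there. It is enough to
bound it, with its first derivatives, on $r_2\le r\le r_1$ for each $r_2>0$.

First, $S_2\ge0$ gives $Q\ge0$. Since $m\le M$, along a normal curve we then have
\begin{equation}
-\frac d{dr}(\mu-M)\ge\frac{y^2}{2pr|U|}\,(\mu-M).
\end{equation}
Hence $\mu\ge M$, and $W\ge1$ by (\ref{WU}).

Second, along the respective characteristics, (\ref{system}) and (\ref{WU}) give
\begin{equation}
-\frac{dy}{dr}\le\frac yr+\frac2{r^2}\Big(1+\sqrt{\frac{r_1}{2M}}\Big)Q,\qquad
-\frac{dQ}{dr}\le\frac y4 .
\end{equation}
These inequalities are linear, so Gronwall's lemma bounds $\sup_vy+\sup_vQ$. Then
$U$, $W$, $\varepsilon$ and, by (\ref{Q}), $a$ are bounded as well. Also
$|U|\ge\sqrt{M/(2r_1)}$.

Third, we bound the derivatives through a Riccati equation, in the manner of Lax
\cite{Lax}. Insert (\ref{D}), (\ref{Q}) and $2m/r=1+U^2-W^2$ in the second equation
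of (\ref{comm}). The result is
\begin{equation}
n(k)=-k^2-hk+F,\qquad
r^2F=r\varepsilon+\frac{U^2}2+2(W-1)^2+\frac{Q^2}{r^2}+\frac{2Q}r(2W-1).
\label{riccati}
\end{equation}
Because $\dot m\ge0$, $Q\ge0$ and $W\ge1$, every term of $F$ is nonnegative. So
$k\ge0$ is preserved, and neighboring normal curves never focus. Moreover
$-dk/dr\le(F+h^2/4)/|U|$, so $k$ is bounded above. By (\ref{dp}), both $n(p)$ and
$s(p)$ are bounded.

The derivative $s(Q)$ is bounded by (\ref{system}). For $n(Q)$, the commutator
gives
\begin{equation}
s\big(n(Q)\big)=-a\,n(Q)-(W-1)(aU-\varepsilon)-\frac k2(W-1)^2 .
\end{equation}
This is a linear equation along the leaves with bounded coefficients, so $n(Q)$ is
bounded. Since $\partial_r=(s-n)/p$ and $\partial_v=Wn-Us$, the claim follows.

Now prescribe $\mu=M$ and $Q=0$ on a distant line $r=r_*$. There $\partial_vp=0$,
so $s(p)=(W/U)\,n(p)<0$, and $k>0$ by (\ref{dp}). The claim gives a solution on
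$0<r\le r_*$. In Appendix A we show that there are constants $r_0$, $C$ and $C_j$,
independent of $r_*$, such that for $r_0\le r\le r_*$
\begin{equation}
0\le\mu-M\le\frac C{\sqrt r},\qquad 0\le Q\le\frac Cr,\qquad
|\partial_v^j\mu|+|\partial_v^jQ|\le\frac{C_j}{r^2}\quad(j\ge1).
\label{uniform}
\end{equation}
Equations (\ref{diag}) then bound all mixed derivatives on compact sets. By the
Arzel\`a-Ascoli theorem, a sequence with $r_*\to\infty$ converges, with all
derivatives, to a solution on $r\ge r_0$. The limit obeys (\ref{signs}) and
(\ref{uniform}). Applying the claim once more, with $r_1=r_0+1$, extends it to all
$r>0$.

The leaves satisfy $0<dv/dr=1/(pW)<1$, so each one is a graph over $0<r<\infty$.
Label each leaf by its value of $v$ at $r=M$. This defines a smooth global time $t$
with $\partial_vt>0$, and a lapse $N=W/\partial_vt>0$.

The limits (\ref{falloff}) for $U$, $W$, $a$ and $h$ follow from (\ref{Q}),
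(\ref{WU}) and (\ref{uniform}). Also $\partial_vp=O(r^{-5/2})$ and
$n(p)=O(r^{-2})$, whence $\partial_rp=O(r^{-3/2})$. Finally, (\ref{dp}) gives
$k=a-\partial_rp=O(r^{-3/2})$. This proves (I).

\subsection{Case $\lambda\neq1$}

{\it Hypothesis (a).} Consider the final region, where $m=m_+$ and
$\varepsilon=Z=0$, at radii $r>\max(r_b,2m_+)$. There $W>0$, so $r$ is a coordinate
on each leaf. By (\ref{Z}), $H=-K/3$ is constant on the leaf. The last equation of
(\ref{ray}) integrates to
\begin{equation}
h=H+e,\qquad k=H-2e,\qquad e=\frac c{r^3},\qquad
w^2=(H+e)^2+\frac1{r^2}-\frac{2m_+}{r^3},
\end{equation}
with $c$ constant on the leaf. Then $D=\frac32(e^2-H^2)$ and
$J=a^2-\frac92(e^2+H^2)$. In terms of $x=a/w$, equations (\ref{integr}) and
(\ref{D}) become
\begin{align}
x^3-4x^2-\frac{3(e^2+5H^2)}{2w^2}\,x+\frac{27e^2}{w^2}&=0,\label{cubic}\\
r\frac{dx}{dr}+\Big(2+\frac r2\frac{d\ln w^2}{dr}\Big)x&=\frac{3(e^2-H^2)}{2w^2}.
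\label{ode}
\end{align}
All coefficients are rational in $r$. By (\ref{cubic}), $x$ agrees on some interval
with a branch of an algebraic function. Both equations persist under analytic
continuation of that branch, whatever the extent of the leaf. At an end where the
coefficients of the monic cubic stay bounded, the Puiseux expansion shows that $x$
has a finite limit $x_0$ and that $r\,dx/dr\to0$.

If $c\neq0$, let $r\to0$. Equation (\ref{ode}) gives $x_0=-3/2$, and the left side
of (\ref{cubic}) tends to
\[
x_0^3-4x_0^2-\tfrac32x_0+27=\tfrac{135}8\neq0 .
\]
If $c=0$ and $H\neq0$, let $r\to\infty$. Now $x_0=-3/4$, and the left side of
(\ref{cubic}) tends to
\[
x_0^3-4x_0^2-\tfrac{15}2x_0=\tfrac{189}{64}\neq0 .
\]
Hence $k=h=0$ on every leaf of the region, and (\ref{ray}) gives $a=0$. But then
(\ref{dUW}) reads $0=n(U)=-m_+/r^2$, which is false.

{\it Hypothesis (b).} Fix $v$ and let $r\to\infty$. Then $U=rh\to0$, so $p\to1$ and
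$W\to1$. Equations (\ref{D}), (\ref{ray}) and (\ref{Z}) show that $s(a)$, $s(h)$
and $s(k)$ are $O(r^{-2})$. Since $J$ is a quadratic form in $a$, $h$ and $k$, we
get $s(J)+aJ=o(r^{-3})$. Equation (\ref{integr}) reduces to
\begin{equation}
\frac{\dot\nu+\ddot m}{p^3r^2}-\frac{2\dot m}{r^3}=o(r^{-3}).
\end{equation}
Multiplying by $r^2$ gives $\dot\nu+\ddot m=0$, so the first term is absent.
Multiplying by $r^3$ then gives $\dot m=0$ for every $v$, a contradiction.

\subsection{Case $\lambda=1$, $\alpha\neq0$}

{\it Hypothesis (a).} Let $v_1$ be the first time at which $m=m_+$. The function
$\delta=m_+-m$ is positive for $v<v_1$. Both $\delta$ and $\varepsilon$ vanish to
infinite order at $v_1$. Let $\Gamma$ be an open segment of the ray $v=v_1$ with
$r>\max(r_b,2m_+)$. Near $\Gamma$ we have $W>0$, so we can use coordinates $(t,r)$,
in which $s=W\partial_r$ and $n=N^{-1}\partial_t+U\partial_r$.

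We first show that, after shrinking $\Gamma$, the functions $W$, $N$ and
$\partial_tW$ are real analytic in $r$ on each nearby leaf. Suppose that
$\psi\neq0$ at some point of $\Gamma$. Near that point the first equation of
(\ref{leaf}) gives $D=-a^2-a\,s(\psi)/\psi$. Together with the second equation and
$R=4D$, this yields a regular first-order system in $r$ for
$(W,N,a,\psi,s(\psi))$, with rational right-hand side independent of $t$. Its
solutions are analytic in $r$. So are their $t$-derivatives, which solve the
linearized system. Suppose instead that $\psi=0$ on all of $\Gamma$. Then $q=0$ on
the nearby leaves, and $a=0$ by (\ref{qzero}). So $N=N(t)$ and $R=0$, which gives
$W^2=1-c(t)/r$. The assertion holds in this case too.

Next, $U$ cannot vanish to infinite order along $\Gamma$. Otherwise $k$ would do so
as well, by (\ref{dUW}). Then (\ref{ray}) would give $a=0$ on $\Gamma$, and
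$n(U)=-m_+/r^2\neq0$ there. So, near a suitable point $P$ of $\Gamma$, we can write
$U=(v-v_1)^j\tilde U$ with an integer $j\ge0$ and a smooth $\tilde U\neq0$. Put
$\Lambda=\partial_rW-a$. By (\ref{dUW}), $W\Lambda=kU-n(U)-2\varepsilon$, and
therefore
\begin{equation}
\Lambda/U=O\big(|v-v_1|^{-1}\big).
\label{fuchs}
\end{equation}

Now restrict to the leaf through $P$. The equation for $n(W)$ in (\ref{dUW}) reads
$\varepsilon+\Lambda U=-\partial_tW/N$. Hence the function
\[
(\partial_tW/N)^2-\Lambda^2\big(W^2-1+2m_+/r\big)
\]
vanishes on the side $v>v_1$. Being analytic, it vanishes on both sides. As
$W^2-1+2m_+/r=U^2+2\delta/r$, this means that
\begin{equation}
\varepsilon\,(\varepsilon+2\Lambda U)=\frac{2\Lambda^2\delta}r .
\label{front}
\end{equation}
If $\Lambda\equiv0$ on this leaf, then $\dot m=0$ near $v_1$, contrary to the
definition of $v_1$. Otherwise $\Lambda U$ vanishes at most to finite order at $P$,
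so $|\varepsilon+2\Lambda U|\ge|\Lambda U|$ nearby. Equations (\ref{fuchs}) and
(\ref{front}) then give $\dot m\le C\delta/(v_1-v)$ just before $v_1$, for some
constant $C$. Thus $\delta\,(v_1-v)^{-C}$ is positive and nondecreasing there. This
is impossible for a function $\delta$ that vanishes to infinite order.

{\it Hypothesis (b).} Let $\Sigma_j$ be the leaf through $(v,r)=(0,j)$. Along it
$dr/dv=pW$ and $d\ln N/dv=pa$. Equations (\ref{leaf}) are homogeneous in $N$, so we
may set $N=1$ at $v=0$. By (\ref{inertial}), $\Sigma_j$ covers any given bounded
interval of $v$ when $j$ is large, and on that interval $p$, $N$ and $r/j$ tend
uniformly to $1$. All limits below are meant in this sense.

Put $B=Nr^2a$, and define a parameter $u$ on $\Sigma_j$ by $d/du=(Nr^2/j^2)\,s$,
with $u=0$ at $v=0$. Then $du/dv\to1$ and, by (\ref{D}),
\begin{equation}
\frac{dB}{du}=\frac{N^2r^4}{j^2}\,(D+a^2)\to\dot m .
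\label{Bu}
\end{equation}
Since $\dot m\not\equiv0$, (\ref{qzero}) shows that $q\neq0$ for large $j$.
Equations (\ref{leaf}) become $\psi=q/B$ and $d^2\psi/du^2=\alpha B^2/(2j^4)$. One
integration gives
\begin{equation}
\frac{dB}{du}=b_j^2\Big(\xi_j+\xi_j'\int_0^ub_j^2\,du\Big),\qquad
b_j\equiv\frac B{1+|B(0)|},
\label{Beq}
\end{equation}
with constants $\xi_j$ and $\xi_j'$.

By (\ref{Bu}), a subsequence of $b_j$ converges to
$b=\kappa_0+\kappa_1[m(v)-m(0)]$, where $\kappa_1\ge0$ and
$|\kappa_0|+\kappa_1=1$. This function is bounded, monotone and not identically
zero. The functions $b^2$ and $b^2\int_0^vb^2dv$ are therefore linearly independent
on some bounded interval. Since the left side of (\ref{Beq}) converges, so do
$\xi_j$ and $\xi_j'$, and
\begin{equation}
\dot m=b^2\Big(\xi+\xi'\int_0^vb^2\,dv\Big)\qquad\text{for all }v .
\end{equation}
At one end of the real line at least, $b$ has a nonzero limit. Integrability of
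$\dot m$ at that end forces $\xi'=\xi=0$. So $m$ is constant, a contradiction. This
completes the proof of (II).

\section{Conclusion}

For the minimum coupling with $\sigma_1=0$ and $\sigma_2=4$, and under either
hypothesis (a) or (b), Vaidya's spacetime solves the infrared equations exactly
when
\begin{equation}
\lambda=1,\qquad \beta_0+4(1+\gamma_1)=0 .
\end{equation}
In the family of \cite{Goldoni2015} this means $\gamma_1=-1$, the value for which
gravitational waves on flat space with $A=0$ travel at the speed of light. The
solution then has $A=\varphi=0$ and the same null dust as in GRT. No interaction
between the gauge field and the radiation is needed. The calculations of
\cite{Goldoni2014,Goldoni2015} concern only the foliation $p=\sqrt{2m/r}$, so they
do not conflict with this solution.

The same reduction applies to the theory of \cite{Goldoni2014}, in which
$\sigma_1=\sigma_2=0$, $\lambda=1$ and $\gamma_1=-1$. For $\beta_0=0$, $A=0$ and no
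cosmological terms, its equations are those of GRT together with $R=0$. When $m>0$
they are solved by $p=1+\sqrt{2m/r}$, for which $W=1$. This is the known
Painlev\'e-Gullstrand slicing of Vaidya's spacetime \cite{NV}.

Our results concern smooth, spherically symmetric foliations and the infrared
action, and we have not studied stability. Statement (II) leaves open a pulse that
never ends combined with a foliation that is not asymptotically inertial. If $m$
vanishes at early times, the foliation in (I) covers $r>0$ but is not smooth at the
regular center. This last point does not arise for an accreting black hole, or for
the exterior of a radiating star.

\appendix

\section{Estimates at Large Radius}

We prove (\ref{uniform}), in units with $M=1$. All constants are independent of
$r_*$.

For $r\ge100$, and as long as $\mu\le2$, equation (\ref{WU}) gives
$S_2\le2r^{-2}$. Hence $Q\le2/r$ and
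\begin{equation}
S_1\le\frac{y\mu}r+\frac{2pQ}r\le4r^{-3/2}+8r^{-2},\qquad
\mu\le1+8r^{-1/2}+8r^{-1}<2 .
\end{equation}
By continuity these bounds hold on all of $100\le r\le r_*$. This proves the first
two estimates.

With $z=r^{-1/2}$, the coefficients in (\ref{diag}) have the form
\begin{equation}
c_1=-\sqrt{\frac r{2\mu}}+E_1,\qquad c_2=E_2,\qquad
S_1=z^3E_3+z^2QE_4,\qquad S_2=z^4E_5 .
\label{forms}
\end{equation}
Here the $E_i$ are smooth functions of $(z,\mu,m)$ on the compact set
$[0,\frac1{10}]\times[1,2]\times[0,1]$. Write $\mu_j=\partial_v^j\mu$,
$Q_j=\partial_v^jQ$ and ${\cal D}_i=\partial_r+c_i\partial_v$. Differentiating
(\ref{diag}) $j\ge1$ times gives
\begin{equation}
{\cal D}_1\mu_j=-\partial_v^jS_1
-\sum_{i=1}^j\binom ji(\partial_v^ic_1)\,\mu_{j+1-i},\qquad
{\cal D}_2Q_j=-\partial_v^jS_2
-\sum_{i=1}^j\binom ji(\partial_v^ic_2)\,Q_{j+1-i},
\label{diff}
\end{equation}
with zero data at $r=r_*$. Let $\rho(v)=\sum_{i=1}^j|d^im/dv^i|$, which is bounded
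and integrable.

For $j=1$, assume provisionally that $|\mu_1|\le r^{-7/4}$. Then $\partial_vc_1$
and $\partial_vc_2$ are $O(\rho+r^{-5/4})$, and $\partial_vE_l=O(\rho+|\mu_1|)$.

For $j\ge2$, assume (\ref{uniform}) at all lower orders. Then, for $1\le i<j$, we
have $\partial_v^iE_l=O(\rho+r^{-2})$ and $\partial_v^ic_1=O(\rho+r^{-3/2})$. For
$i=j$ these bounds acquire the extra terms $O(|\mu_j|)$ and $O(r^{1/2}|\mu_j|)$,
respectively.

In both cases, (\ref{forms}) and (\ref{diff}) give
\begin{align}
|{\cal D}_1\mu_j|&\le C\big[(\rho+r^{-5/4})|\mu_j|+r^{-1}|Q_j|
+r^{-3/2}\rho+r^{-3}\big],\nonumber\\
|{\cal D}_2Q_j|&\le C\big[(\rho+r^{-5/4})|Q_j|+r^{-2}|\mu_j|
+r^{-2}\rho+r^{-3}\big].
\label{ineq}
\end{align}

Along the first family $|dv/dr|\ge r^{1/2}/C$, and along the second
$dv/dr\ge1/C$. Since $\rho$ is integrable in $v$, the coefficient $\rho+r^{-5/4}$
has a bounded integral in $r$ along every characteristic. For the same reason, the
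last two terms of each line of (\ref{ineq}) integrate from $r$ to $r_*$ to
$O(r^{-2})$. Setting $X(r)=\sup_v|\mu_j|$ and $Y(r)=\sup_v|Q_j|$, we obtain
\begin{equation}
X(r)\le C\int_r^{r_*}\frac{Y(x)}x\,dx+\frac C{r^2},\qquad
Y(r)\le C\int_r^{r_*}\frac{X(x)}{x^2}\,dx+\frac C{r^2}.
\end{equation}
Let ${\cal Y}(r)=\sup_{r\le x\le r_*}x^2Y(x)$. The first inequality gives
$r^2X\le C(1+{\cal Y})$. The second then gives
\begin{equation}
{\cal Y}(r)\le C+C\int_r^{r_*}\frac{{\cal Y}(x)}{x^2}\,dx .
\end{equation}
By Gronwall's lemma ${\cal Y}$ is bounded, so $X+Y\le C_jr^{-2}$.

For $j=1$, the constant $C_1$ is the same on every interval $[r,r_*]$, with
$r\ge100$, on which the provisional bound holds. Choose $r_0\ge100$ with
$C_1r_0^{-1/4}<1$. For $r\ge r_0$ the conclusion then strictly improves the
provisional bound, so by continuity both hold on $[r_0,r_*]$. The cases $j\ge2$
follow by induction with the same $r_0$. This proves (\ref{uniform}).

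\end{document}
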